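\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,url}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\calV}{\mathcal V}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\bs}{\mathbf s}
\newcommand{\bS}{\mathbf S}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\by}{\mathbf y}
\newcommand{\bY}{\mathbf Y}
\newcommand{\dsf}{\mathsf d}
\newcommand{\E}{\mathsf E}
\newcommand{\Wsf}{\mathsf W}
\newcommand{\Tsf}{\mathsf T}
\newcommand{\tb}{\bar\theta}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

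\begin{document}
\title{Perfectly Secure Steganography with a Limited Key:\\ Capacity, Strong Converse, and Code Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A steganographic code is \emph{perfectly secure} if its output has exactly the law of the covertext. For an i.i.d.\ covertext and a distortion-limited active warden, Wang and Moulin expressed the capacity of such codes as a limit over auxiliary alphabets of growing size. Their codes use about $N\log N$ secret key bits for $N$ cover symbols. We determine the capacity at every key rate, by a single-letter formula. The formula holds against memoryless wardens and against wardens with arbitrary memory, and deterministic encoders achieve it. Above capacity, the probability that a message is both undetected and correctly decoded vanishes exponentially. The converse rests on a new tensorization theorem for entropy inequalities with a transport cost.

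For an alphabet of size $q$, the auxiliary variable needs at most $(q+1)(q+2)$ values. The limit of Wang and Moulin is therefore attained, and we show that the order $q^2$ cannot be reduced. We also find the capacity when security is required for every individual message, and we solve the binary-Hamming case. There, randomized nested linear codes use the least key rate that permits full capacity.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A steganographer modifies a \emph{covertext} so that the resulting \emph{stegotext} carries a message whose presence cannot be detected. In the prisoners' problem of Simmons \cite{Simmons}, Alice sends the stegotext to Bob through a warden, Willie, who inspects it. An \emph{active} warden also degrades it before passing it on. Following Cachin \cite{Cachin}, a code is called \emph{perfectly secure} when stegotext and covertext have the same distribution, so that inspection is useless.

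Wang and Moulin \cite{WM} studied this problem for an independent and identically distributed (i.i.d.) covertext, with distortion budgets $D_1$ for Alice and $D_2$ for Willie. They built on Gel'fand--Pinsker coding \cite{GP} and on the theory of public watermarking \cite{MO,SM,MW}. Their main theorem states that the capacity is
\begin{equation}
C^{Steg}=\lim_{L\to\infty}C_L^{Steg},\qquad
C_L^{Steg}=\max\,\min\,[I(U;Y)-I(U;S)].
\label{eq:WM}
\end{equation}
The maximum is over embeddings that preserve the cover marginal and use an auxiliary variable $U$ with $L$ values. The minimum is over memoryless attacks. Security is obtained from a secret permutation of the $N$ coordinates, which costs $\log N!$ key bits. Two questions remain. How much can be sent with a key of a given rate? And does any finite $L$ attain the limit?

The closest work on the first question is by Lee, Wang, Khisti, and Wornell \cite{LWKW}, on covert communication with noncausal state information. For a known channel, a warden who observes $Z$, and asymptotic rather than perfect security, they achieve the rate $I(U;Y)-I(U;S)$ with any key rate above $I(U;Z)-I(U;Y)$. Their upper bound does not depend on the key rate, and they note the lack of a good lower bound on the key length. The keyless version of their problem is studied in \cite{ZBN}. Stealth in the absence of a covertext is treated by Hou and Kramer \cite{HK} and, with an exact output law, by Yu and Tan \cite{YT}. Jeon, Lee, and Lim \cite{JLL} recently obtained a rate--key region for generative watermarking, where the output must keep a prescribed product law given a context sequence. Permutation codes for a passive warden appear in \cite{BH}, and one-shot bounds for information hiding in \cite{LL}.

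In steganography only the law of the stegotext is prescribed. Its coupling with the covertext is arbitrary, subject to the distortion budget, and this freedom defeats the usual identification of auxiliary variables once the key is limited. To our knowledge, the tradeoff between message rate and key rate has not been determined for this model.

This paper determines it for all finite alphabets, distortion functions, and distortion budgets. The rate expressions are those of \cite{LWKW}, with $Z=X$ and a worst-case attack. Our main contribution is the matching converse. We also show that these rates are achievable with exact security, deterministic encoders, and an unknown attack with arbitrary memory. On the second question, we prove that the limit in (\ref{eq:WM}) is attained at an $L$ quadratic in the alphabet size, and that quadratic growth is necessary.

Sections~\ref{sec:notation} and~\ref{sec:setup} fix the notation and the model. Section~\ref{sec:codes} shows how to make an almost secure code perfectly secure. Section~\ref{sec:main} states the capacity theorem, and Section~\ref{sec:tensor} the inequality behind its converse. Sections~\ref{sec:alphabet} and~\ref{sec:key} concern the auxiliary alphabet and the role of the key. Section~\ref{sec:binary} treats the binary-Hamming case, and Section~\ref{sec:conclusion} concludes. Proofs are in the appendices.

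\section{Notation}
\label{sec:notation}
Random variables are written in capitals and sequences in boldface. Logarithms are in base 2 unless stated otherwise. We write $h$ for the binary entropy function, $a*b=a(1-b)+b(1-a)$, $\tb=1-\theta$, and $[n]=\{1,\dots,n\}$. The norm $\|\cdot\|_1$ is the sum of absolute values. The type of a sequence is its empirical probability mass function (PMF), and $I(\bu;\by)$ is the mutual information of a joint type. We use the standard estimates for type classes \cite{CK} and the Chernoff and Hoeffding bounds. A quantity is \emph{exponentially small} if it is at most $2^{-\alpha N}$ for some $\alpha>0$ and all large $N$.

For a channel $W$ and a positive function $g$ on its output alphabet, define the geometric mean
\[
\Wsf g(x)=\prod_y g(y)^{W(y|x)} .
\]
The same operator for the memoryless extension $W^N$ is denoted by $\Wsf^N$.

Two classical results will be needed.
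\begin{itemize}
\item \emph{Minimax theorem} \cite{Fan}. Let $J(P,W)$ be continuous and convex in $W$ on a compact convex set. Suppose that for all $P_1,P_2$ and $\lambda\in[0,1]$, some $P$ satisfies $J(P,\cdot)\ge\lambda J(P_1,\cdot)+(1-\lambda)J(P_2,\cdot)$. Then $\sup_P\min_WJ=\min_W\sup_PJ$.
\item \emph{Concentration inequality} \cite{Marton}. If $\nu$ is a product measure on $\calY^N$ and the sets $A,B$ are at Hamming distance at least $\delta N$, then $\nu(A)\nu(B)\le e^{-N\delta^2}$.
\end{itemize}

\section{Problem Statement}
\label{sec:setup}
The model is that of \cite{WM}, with the key made explicit. Let $\calY$ be an alphabet of size $q$, and let $p$ be a PMF on $\calY$ with support $\calS$. The covertext $\bS$ has law $p^N$. The distortion function $\dsf:\calS\times\calY\to[0,D_{\max}]$ satisfies $\dsf(s,s)=0$, and $\dsf^N(\bs,\bx)=\frac1N\sum_i\dsf(s_i,x_i)$. The budgets $D_1,D_2\ge0$ are arbitrary.

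\subsection{Steganographic Codes}
\begin{definition}
A length-$N$ \textbf{code} consists of a message $M$ uniform on a finite set $\calM$, a discrete key $K$, an encoder, and a decoder $\hat M=\phi(\bY,K)$. The variables $\bS,M,K$ are independent. The encoder maps them, possibly using private randomness, to a stegotext $\bX\in\calS^N$ with $\dsf^N(\bS,\bX)\le D_1$ almost surely. The code is \textbf{perfectly secure} if $p_\bX=p^N$.
\end{definition}

The codes of \cite{WM} are those with a \emph{deterministic} encoder, meaning that $\bX$ is a function of $(\bS,M,K)$.

\begin{definition}
The set $\calQ(L)$ consists of the joint PMFs $P$ of $(U,S,X)$ on $[L]\times\calS\times\calS$ with $P_S=P_X=p$ and $\E\,\dsf(S,X)\le D_1$. We put $\calQ=\bigcup_L\calQ(L)$.
\end{definition}

\subsection{Attack Channels}
Willie knows the code, observes $\bX$, and produces $\bY\in\calY^N$. Let
\[
\calA=\Big\{W:\ \sum_{x,y}p(x)W(y|x)\,\dsf(x,y)\le D_2\Big\}.
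\]
\begin{definition}
A \textbf{memoryless attack} is a channel $W^N$ with $W\in\calA$. An \textbf{attack with memory} is any channel $p_{\bY|\bX}$ under which $\dsf^N(\bX,\bY)\le D_2$ almost surely.
\label{def:attack}
\end{definition}

For $P\in\calQ$ and $W\in\calA$, the variables $(U,S,X,Y)$ have joint PMF $P(u,s,x)W(y|x)$. Define
\[
I_*(P)=\min_{W\in\calA}I(U;Y).
\]
This function is continuous on each compact set $\calQ(L)$.

\subsection{Steganographic Capacity}
\begin{definition}
Fix one of the two attack classes and a key rate $R_K\in[0,\infty]$. A rate $R$ is \textbf{achievable} if there are perfectly secure codes with
\[
\liminf_{N\to\infty}\tfrac1N\log|\calM|\ge R,\qquad \limsup_{N\to\infty}\tfrac1NH(K)\le R_K,
\]
for which $\Pr[\hat M\ne M]\to0$ uniformly over the class. The \textbf{capacity} $C(D_1,D_2,R_K)$ is the supremum of the achievable rates.
\end{definition}

\section{From Almost Secure to Perfectly Secure Codes}
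\label{sec:codes}
With a short key, a random codebook gives a stegotext that is nearly uniform on each type class. Resampling the excess mass would make it exactly uniform, but could violate the almost-sure distortion constraint. The next proposition removes the discrepancy within that constraint, and also removes the encoder's private randomness. The index $v$ stands for a message--key pair. The proof is in Appendix~\ref{app:repair}.

\begin{proposition}
Let $T\subseteq\calS^N$ be a type class, $\calV$ a finite set, and $\epsilon>0$. Let $Q$ be a PMF of $(V,\bS,\bX)$ on $\calV\times T\times T$ under which $\dsf^N(\bS,\bX)\le D_1$, and suppose that for all $v,\bs,\bx$,
\begin{equation}
|\calV||T|\,Q_{V\bS}(v,\bs)\in[1-\epsilon,1+\epsilon],\qquad |T|\,Q_\bX(\bx)\in[1-\epsilon,1+\epsilon].
\label{eq:flat}
\end{equation}
Then for every $e:\calV\times T\to[0,1]$ there is a map $f:T\times\calV\to T$ such that $\dsf^N(\bs,f(\bs,v))\le D_1$ for all $(\bs,v)$, every $\bx\in T$ has exactly $|\calV|$ preimages, and
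\[
\frac1{|\calV||T|}\sum_{\bs,v}e(v,f(\bs,v))\le \E_Q\,e(V,\bX)+11(N+1)^{q^2}\epsilon .
\]
\label{prop:repair}
\end{proposition}

\section{Steganographic Capacity at Every Key Rate}
\label{sec:main}
Put $L_0=(q+1)(q+2)$ and
\begin{equation}
\bar C(R_K)=\max\big\{I_*(P)-I(U;S):\ P\in\calQ(L_0),\ I(U;X)-I_*(P)\le R_K\big\}.
\label{eq:Cbar}
\end{equation}
The choice of a constant $U$ and $X=S$ is always feasible, so $\bar C(R_K)\ge0$.

\begin{theorem}
For either attack class of Def.~\ref{def:attack} and every $R_K\in[0,\infty]$,
\[
C(D_1,D_2,R_K)=\bar C(R_K).
\]
The capacity is achieved with deterministic encoders and uniform keys.
\label{thm:main}
\end{theorem}

The case $R_K=\infty$ is (\ref{eq:WM}) with the limit removed. The theorem follows from two stronger statements, proved in Appendices~\ref{app:direct} and~\ref{app:converse}.

\begin{proposition}
Let $P\in\calQ$, $0<R<I_*(P)-I(U;S)$, and $R_K>I(U;X)-I_*(P)$. For all large $N$ there is a perfectly secure code with a deterministic encoder, $|\calM|=\lceil2^{NR}\rceil$, and a uniform key with at most $2^{NR_K}$ values. Its error probability is exponentially small, uniformly over both attack classes.
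\label{prop:direct}
\end{proposition}

\begin{proposition}
Let $R>\bar C(R_K)$ and fix either attack class. There are $\alpha>0$ and, for each large $N$, a single attack in the class with the following property. For every code with $|\calM|\ge2^{NR}$, secure or not, there is a set $\calT\subseteq\calS^N$ with $p^N(\calT)\le2^{-\alpha N}$ such that
\[
\Pr[\hat M=M,\ \bX\notin\calT,\ K\in\calK_0]\le2^{-\alpha N}
\]
for every set $\calK_0$ of at most $2^{NR_K}$ keys.
\label{prop:converse}
\end{proposition}

\emph{Remark 1}: Willie can use $\calT$ as a test with an exponentially small false-alarm probability. Suppose that the key has at most $2^{NR_K}$ values and that the rate exceeds capacity. Then the message is detected or lost, except with exponentially small probability. For perfectly secure codes this is an exponential strong converse.

\emph{Remark 2}: By data processing, $p_\bX(\calT)\le(D(p_\bX\|p^N)+1)/(\alpha N)$. Hence the capacity is unchanged if perfect security is relaxed to $D(p_\bX\|p^N)=o(N)$. Exactness costs neither message rate nor key rate.

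\emph{Remark 3}: The auxiliary variable in the converse of \cite{WM} contains past channel outputs, so its law varies with the attack. To reach a max--min formula from there, one must exchange a maximum and a minimum. Our proof does not use that converse, and justifies the exchange by the convexity of $\calA$. For general compound channels with state, the max--min rate can be exceeded \cite{NEC}.

\section{A Tensorization Theorem}
\label{sec:tensor}
With $V=(M,K)$, Fano's inequality gives, up to terms of order $o(N)$,
\[
NR\le I(V;\bY)-I(V;\bS),\qquad NR_K\ge I(V;\bX)-I(V;\bY).
\]
The Gel'fand--Pinsker choice $U_i=(V,Y_1^{i-1},S_{i+1}^N)$ reduces the first bound to one letter. For the second, one would need $H(\bX|V,\bY)\le\sum_iH(X_i|U_i,Y_i)$. This is false in general, since $X_i$ may be a copy of $S_{i+1}$. We instead prove that each weighted combination of the two bounds tensorizes, without identifying any auxiliary variable.

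\begin{theorem}
Let $\calS,\calX,\calY$ be finite sets, $W$ a channel from $\calX$ to $\calY$, $c$ a real function on $\calS\times\calX$, and $0<\theta<1$. Suppose that
\begin{equation}
\theta H(S)+\tb H(X)\le H(Y)+\E\,c(S,X)
\label{eq:one}
\end{equation}
for every joint PMF of $(S,X)$, where $Y$ is the output of $W$ on input $X$. Put $c_N(\bs,\bx)=\sum_ic(s_i,x_i)$. Then for every $N$ and every positive $g$ on $\calY^N$ there are positive functions $a$ on $\calS^N$ and $b$ on $\calX^N$ such that $\|a\|_1\le\|g\|_1$, $\|b\|_1\le\|g\|_1$, and
\begin{equation}
\Wsf^Ng(\bx)\le2^{c_N(\bs,\bx)}\,a(\bs)^\theta\,b(\bx)^{\tb}\qquad\text{for all }\bs,\bx.
\label{eq:functional}
\end{equation}
Consequently $\theta H(\bS)+\tb H(\bX)\le H(\bY)+\E\,c_N(\bS,\bX)$ for every joint PMF of $(\bS,\bX)$, where $\bY$ is the output of $W^N$.
\label{thm:tensor}
\end{theorem}

The proof is in Appendix~\ref{app:tensor}. Its main point is that, for one letter, the factor $a$ can be chosen as a \emph{monotone} function of $g$.

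The proof draws on several earlier ideas. Duality between entropic and functional inequalities is familiar from the Brascamp--Lieb theory \cite{LCCV}, and was applied to decoding sets in \cite{LHV}. Monotonicity of the minimizers of a submodular function is due to Topkis \cite{Topkis}, and related comparison principles are known in optimal transport \cite{JKT,LS}. Our use of submodularity was suggested by Petridis's proof of Pl\"unnecke's inequality \cite{Petridis}. Entropic forms of the magnification ratio and of that inequality are given in \cite{LN,NNZ}.

\section{Auxiliary Alphabet}
\label{sec:alphabet}
The support lemma does not apply directly to $I_*(P)$, which is a minimum over infinitely many channels. The following two results are proved in Appendix~\ref{app:alphabet}.

\begin{proposition}
For every $P\in\calQ$ there is $P'\in\calQ(L_0)$ with the same values of $I(U;S)$ and $I(U;X)$ and with $I_*(P')\ge I_*(P)$. In particular, $C_L^{Steg}=C^{Steg}$ for all $L\ge(q+1)(q+2)$.
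\label{prop:upper}
\end{proposition}

\begin{proposition}
For every $n\ge3$ there is a problem with $q=3n$ in which $C_L^{Steg}<C^{Steg}$ for all $L<\binom n2$.
\label{prop:lower}
\end{proposition}

For a single known attack, the support lemma gives an alphabet of size $O(q)$. The quadratic growth is thus caused by Willie's freedom of choice.

\section{Secret Key}
\label{sec:key}
If Willie is passive, so that $\calA$ contains only the identity channel, then $I_*(P)=I(U;X)$ and a key of rate zero gives full capacity.

The situation changes for every $D_2>0$. Willie may then overwrite each letter by a fixed letter with probability $\zeta=\min\{1,D_2/D_{\max}\}$. Convexity of mutual information in the channel gives $I_*(P)\le(1-\zeta)I(U;X)\le(1-\zeta)(I_*(P)+R_K)$ for each $P$ feasible in (\ref{eq:Cbar}). Therefore
\[
C(D_1,D_2,R_K)\le\frac{1-\zeta}{\zeta}\,R_K ,
\]
and a positive message rate requires a positive key rate. On the other hand, the key constraint in (\ref{eq:Cbar}) is inactive once $R_K\ge H(S)$.

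Perfect security, as defined above, averages over a uniform message. If the message distribution is unknown, one should ask for security for each message. The resulting capacity is derived in Appendix~\ref{app:each}.

\begin{proposition}
Let $R_K<\infty$. If codes must satisfy $p_{\bX|M=m}=p^N$ for every $m$, then the capacity against either attack class is
\begin{equation}
\max_{P\in\calQ(L_0)}\big[I_*(P)-\max\{I(U;S),\,I(U;X)-R_K\}\big].
\label{eq:each}
\end{equation}
\label{prop:each}
\end{proposition}

\section{Example: Binary-Hamming Case}
\label{sec:binary}
Let $\calS=\calY=\{0,1\}$, let $p$ be uniform, let $\dsf$ be the Hamming distortion, and let $0<D_2<\frac12$.

\begin{proposition}
The capacity is the maximum of $\lambda[h(b)-h(a*D_2)]$ over $0\le\lambda\le1$ and $0\le a\le b\le\frac12$, subject to
\[
\lambda(b-a)\le D_1,\qquad \lambda[h(a*D_2)-h(a)]\le R_K .
\]
The least key rate at which it equals $C(D_1,D_2,\infty)$ is
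\begin{equation}
h(D_2)\min\{1,D_1/d^*\},\qquad d^*=1-2^{-h(D_2)} .
\label{eq:leastkey}
\end{equation}
\label{prop:binary}
\end{proposition}

The proof is in Appendix~\ref{app:binary}. Alice embeds in a fraction $\lambda$ of the coordinates. There she picks a codeword at relative distance $b$ from the covertext and moves toward it, stopping at distance $a$.

The randomized nested linear codes of \cite{WM} have $a=0$ and use $h(D_2)$ key bits per coded symbol. By (\ref{eq:leastkey}), no code achieves full capacity with a lower key rate. With a shorter key it can be better to stop early. For $D_1=0.4$ and $D_2=0.2$, the full capacity $0.249$ requires key rate $0.722$. At $R_K=0.358$, the choice $a=0$ gives at most $0.138$, while $(\lambda,a,b)=(1,0.1,0.5)$ gives $0.173$.

\section{Conclusion}
\label{sec:conclusion}
We have determined the tradeoff between message rate and key rate in perfectly secure steganography with an i.i.d.\ covertext over a finite alphabet.
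\begin{itemize}
\item The capacity is given by (\ref{eq:Cbar}) at every key rate, with an exponential strong converse.
\item It is unaffected by memory in the attack, by private randomness at the encoder, and by relaxing perfect security to a divergence of order $o(N)$.
\item An auxiliary alphabet of size $O(q^2)$ suffices, and this order is optimal.
\end{itemize}

\textbf{Extensions.} We have not optimized the error exponents or the constant in $L_0$, and the codes are not computationally efficient. The converse uses the fact that Willie observes the input of the attack channel exactly. It does not cover a steganalyzer with a noisy view, or covertexts with memory.

\appendices

\section{Proof of Proposition~\ref{prop:repair}}
\label{app:repair}
Form a directed graph on $T$ with an edge $\bs\to\bx$ whenever $\dsf^N(\bs,\bx)\le D_1$. Every vertex has a loop. Coordinate permutations are automorphisms and act transitively on $T$. Hence all in-degrees and out-degrees are equal, every connected component is strongly connected, and all components have the same size $n$.

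The directed distance from $\bs$ to $\bx$ depends only on their joint type. If a finite distance $j$ occurs, then so do $0,\dots,j-1$. Thus all finite distances are less than $\ell=(N+1)^{q^2}$.

Define
\[
a(\bs)=\frac{1+2\epsilon}{|T|}-Q_\bS(\bs),\qquad b(\bx)=\frac{1+2\epsilon}{|T|}-Q_\bX(\bx).
\]
Both lie in $[\epsilon/|T|,3\epsilon/|T|]$. Since $Q$ is supported on edges, $a(\Gamma)=b(\Gamma)$ for every component $\Gamma$. For each pair $\bs,\bx\in\Gamma$, send the mass
\[
\frac{a(\bs)b(\bx)}{a(\Gamma)}\le\frac{9\epsilon}{n|T|}
\]
from $\bs$ to $\bx$, divided equally among the shortest paths. If $\bs=\bx$, use the loop.

Call the mass of the paths that contain a vertex in their interior the \emph{load} of that vertex. If every pair sent exactly $9\epsilon/(n|T|)$, the loads would be equal by symmetry and would sum to at most $9\ell\epsilon$. So each actual load is at most $9\ell\epsilon/|T|$. At each vertex, put the difference between this bound and the load on the loop.

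Let $F(\bs,\bx)$ be the total mass now on the edge $\bs\to\bx$, and let $Z=1+2\epsilon+9\ell\epsilon$. The marginals of $F$ are $Z/|T|-Q_\bS$ and $Z/|T|-Q_\bX$. Therefore
\[
Q'(v,\bs,\bx)=\frac1Z\left[Q(v,\bs,\bx)+F(\bs,\bx)\,\frac{Z/(|\calV||T|)-Q_{V\bS}(v,\bs)}{Z/|T|-Q_\bS(\bs)}\right]
\]
is a PMF supported on edges, under which $(V,\bS)$ and $\bX$ are both exactly uniform. Moreover $\E_{Q'}e\le\E_Qe+Z-1\le\E_Qe+11\ell\epsilon$.

The array $|\calV||T|Q'$ is feasible for the transportation problem with supply 1 at each $(v,\bs)$, demand $|\calV|$ at each $\bx$, and shipments along edges only. A feasible transportation problem with integer supplies and demands has an integer optimal solution \cite{Schrijver}. Such a solution for the cost $e(v,\bx)$ is the required map $f$.

\section{Proof of Theorem~\ref{thm:tensor}}
\label{app:tensor}
\subsection{A Monotone Factorization}
Put $\kappa(s,x)=2^{-c(s,x)/\theta}$. For positive functions $z,\psi$ on $\calX$, define
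\[
\|z\|_\kappa=\sum_s\max_x\kappa(s,x)z(x),\qquad
G_\psi(z)=\theta\|z\|_\kappa+\tb\sum_x\psi(x)^{1/\tb}z(x)^{-\theta/\tb}.
\]
The function $G_\psi$ is strictly convex, and it tends to infinity when a coordinate of $z$ tends to $0$ or $\infty$. It therefore has a unique minimizer, denoted by $\Tsf\psi$. Define $w_\psi$ by
\begin{equation}
\psi=(\Tsf\psi)\,w_\psi^{\tb}.
\label{eq:factor}
\end{equation}

\begin{lemma}
Assume (\ref{eq:one}). For all positive $\psi,\psi'$ on $\calX$ and all positive $g$ on $\calY$:
\begin{enumerate}
\item[(i)] $\Tsf(\lambda\psi)=\lambda\Tsf\psi$ for $\lambda>0$, and $\psi\le\psi'$ implies $\Tsf\psi\le\Tsf\psi'$;
\item[(ii)] $\|\Tsf\Wsf g\|_\kappa\le\|g\|_1$;
\item[(iii)] $\|w_\psi^\theta\,\Wsf g\|_1\le\|g\|_1$.
\end{enumerate}
\label{lem:factor}
\end{lemma}

\begin{IEEEproof}
(i) Homogeneity follows from $G_{\lambda\psi}(\lambda z)=\lambda G_\psi(z)$. For monotonicity, let $z=\Tsf\psi$ and $z'=\Tsf\psi'$, and write $\wedge,\vee$ for the pointwise minimum and maximum. Fix $s$, and put $A=\max_x\kappa z$ and $A'=\max_x\kappa z'$. Then $\max_x\kappa(z\vee z')=A\vee A'$ and $\max_x\kappa(z\wedge z')\le A\wedge A'$. Summing over $s$ gives
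\[
\|z\wedge z'\|_\kappa+\|z\vee z'\|_\kappa\le\|z\|_\kappa+\|z'\|_\kappa .
\]
It follows that
\begin{align*}
&G_\psi(z)+G_{\psi'}(z')-G_\psi(z\wedge z')-G_{\psi'}(z\vee z')\\
&\qquad\ge\tb\sum_{x:\,z(x)>z'(x)}\big(\psi'(x)^{1/\tb}-\psi(x)^{1/\tb}\big)\big(z'(x)^{-\theta/\tb}-z(x)^{-\theta/\tb}\big)\ge0 .
\end{align*}
As $z'$ minimizes $G_{\psi'}$, we get $G_\psi(z\wedge z')\le G_\psi(z)$. By uniqueness, $z\wedge z'=z$.

(ii) Let $z=\Tsf\psi$. The gradient at $z$ of the second term of $G_\psi$ is $-\theta w_\psi$. Hence $w_\psi$ is a subgradient of $\|\cdot\|_\kappa$ at $z$. That is,
\[
w_\psi(x)=\sum_s\omega(x|s)\kappa(s,x),
\]
where each $\omega(\cdot|s)$ is a PMF supported on the maximizers of $x\mapsto\kappa(s,x)z(x)$. In particular,
\begin{equation}
\sum_xw_\psi(x)\tilde z(x)\le\|\tilde z\|_\kappa\qquad\text{for all positive }\psi,\tilde z .
\label{eq:dual}
\end{equation}
Now take $\psi=\Wsf g$ and $Z=\|z\|_\kappa$. Let $(S,X)$ have the PMF $\mu(s,x)=\omega(x|s)\kappa(s,x)z(x)/Z$. On the support of $\mu$ we have $\mu_S(s)=\kappa(s,x)z(x)/Z$ and $\mu_X(x)=w_\psi(x)z(x)/Z$. So by (\ref{eq:factor}),
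\[
\mu_S(s)^\theta\mu_X(x)^{\tb}=2^{-c(s,x)}\,\Wsf g(x)/Z .
\]
Take logarithms and expectations, and apply (\ref{eq:one}) and then Jensen's inequality:
\[
\log Z=\theta H(S)+\tb H(X)-\E\,c(S,X)+\E\log g(Y)\le H(Y)+\E\log g(Y)\le\log\|g\|_1 .
\]

(iii) Let $\tilde\psi=\Wsf g$ and $\tilde z=\Tsf\tilde\psi$. By (\ref{eq:factor}) and the inequality of arithmetic and geometric means,
\[
w_\psi^\theta\,\Wsf g=\tilde z\,w_\psi^\theta\,w_{\tilde\psi}^{\tb}\le\tilde z\,(\theta w_\psi+\tb w_{\tilde\psi}).
\]
By (\ref{eq:dual}), the right side sums to at most $\|\tilde z\|_\kappa$. By (ii), this is at most $\|g\|_1$.
\end{IEEEproof}

\subsection{Induction on the Length}
Let $\kappa_N(\bs,\bx)=\prod_i\kappa(s_i,x_i)$, and define $\|\cdot\|_{\kappa_N}$ as above. We claim that for every positive $g$ on $\calY^N$ there are positive $z,b$ on $\calX^N$ with
\begin{equation}
\Wsf^Ng=z^\theta b^{\tb},\qquad\|z\|_{\kappa_N}\le\|g\|_1,\qquad\|b\|_1\le\|g\|_1 .
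\label{eq:claim}
\end{equation}
For $N=0$, take $z=b=g$. Assume the claim for $N$, and let $g(y,\by)$ be positive on $\calY\times\calY^N$. For each $y$, apply (\ref{eq:claim}) to $g(y,\cdot)$, obtaining $z_0(y,\cdot)$ and $b_0(y,\cdot)$. For each $\bx\in\calX^N$, define functions of the first coordinate by
\[
\psi_\bx=\Wsf[z_0(\cdot,\bx)],\qquad z(\cdot,\bx)=\Tsf\psi_\bx,\qquad b(\cdot,\bx)=w_{\psi_\bx}^\theta\,\Wsf[b_0(\cdot,\bx)].
\]
Since $\Wsf$ is multiplicative, (\ref{eq:factor}) gives
\[
\Wsf^{N+1}g(\cdot,\bx)=\psi_\bx^\theta\,\big(\Wsf[b_0(\cdot,\bx)]\big)^{\tb}=z(\cdot,\bx)^\theta\,b(\cdot,\bx)^{\tb}.
\]
By Lemma~\ref{lem:factor}(iii), $\|b\|_1\le\|b_0\|_1\le\|g\|_1$.

To bound $z$, put $a_\bs(y)=\max_\bx\kappa_N(\bs,\bx)z_0(y,\bx)$. The operator $\Tsf\Wsf$ is homogeneous and monotone by Lemma~\ref{lem:factor}(i). Hence, for every $\bx$,
\[
\kappa_N(\bs,\bx)\,z(\cdot,\bx)=\Tsf\Wsf[\kappa_N(\bs,\bx)z_0(\cdot,\bx)]\le\Tsf\Wsf a_\bs .
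\]
Lemma~\ref{lem:factor}(ii) now yields
\[
\|z\|_{\kappa_{N+1}}\le\sum_\bs\|\Tsf\Wsf a_\bs\|_\kappa\le\sum_\bs\|a_\bs\|_1=\sum_y\|z_0(y,\cdot)\|_{\kappa_N}\le\|g\|_1 .
\]
This proves (\ref{eq:claim}).

Setting $a(\bs)=\max_\bx\kappa_N(\bs,\bx)z(\bx)$ gives (\ref{eq:functional}). For the entropy inequality, take $g=p_\bY+\epsilon$ in (\ref{eq:functional}), and take logarithms and expectations. Use $\E\log a(\bS)\le\log\|g\|_1-H(\bS)$ and the same bound for $b$, and let $\epsilon\downarrow0$.

\section{Proofs of Propositions~\ref{prop:upper} and~\ref{prop:lower}}
\label{app:alphabet}
\subsection{Upper Bound}
We may assume that $P(u)>0$ for all $u$. By nonnegativity of divergence,
\begin{equation}
I(U;Y)=\sup_t\sum_{x,y}W(y|x)\sum_uP(u)P(x|u)\log t(u,y),
\label{eq:var}
\end{equation}
where $t$ ranges over the positive functions with $\sum_uP(u)t(u,y)=1$ for all $y$. The sum is linear in $W$ and concave in $t$. By the minimax theorem, for each $\eta>0$ there is one $t$ for which it is at least $I_*(P)-\eta$ for every $W\in\calA$.

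Keep $t$ and $P_{SX|U}$ fixed, and vary the weights $P(u)\ge0$ while preserving the following linear functions of them:
\begin{itemize}
\item the marginals of $S$ and $X$, including the total mass (at most $2q-1$ equations);
\item $\E\,\dsf(S,X)$, $H(S|U)$, and $H(X|U)$ (3 equations);
\item $\sum_uP(u)t(u,y)$ for each $y$ ($q$ equations);
\item $\sum_uP(u)P(x|u)\log t(u,y)$ for each $(x,y)$ (at most $q^2$ equations).
\end{itemize}
There are at most $L_0$ equations, so some nonnegative solution has at most $L_0$ nonzero weights. It defines an element of $\calQ(L_0)$ with the same $I(U;S)$ and $I(U;X)$. By (\ref{eq:var}), its value of $I_*$ is at least $I_*(P)-\eta$. Let $\eta\downarrow0$ and use the compactness of $\calQ(L_0)$.

\subsection{Lower Bound}
In this subsection information is measured in nats. Put $\sigma=2/n$ and $\bar\sigma=1-\sigma$. Let $\calS=[n]\times\{0,1\}$ and $\calY=\calS\cup[n]$. Under $p$, the index $i$ of a letter $(i,b)$ is uniform, and its bit $b$ is an independent Bernoulli($\sigma$) variable.

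Fix a small $\epsilon>0$. Distinct letters of $\calS$ have distortion $1$ if their indices agree and $1/\epsilon$ otherwise. For $y\in[n]$, let
\[
\dsf((i,b),y)=\bar\sigma b-(b-\sigma)\ind{y=i}\in[0,1].
\]
Take $D_1=1$ and $D_2=\sigma\bar\sigma(1-\epsilon\frac{n-1}n)$. Then $D_2$ is the distortion of the channel $\frac1n+\epsilon\Delta_0$ from $\calS$ to $[n]$, where $\Delta_0((i,b),y)=b(\ind{y=i}-\frac1n)$. Write $X=(A,B)$.

\emph{Step 1: A lower bound on $C^{Steg}$.} Each $x\in\calS$ has a letter $y(x)\in[n]$ at distortion zero. Replacing every output $x'\in\calS$ by $y(x')$ increases neither the distortion nor $I(U;Y)$. So only attacks with outputs in $[n]$ need be considered.

Let $U$ be a uniform two-element subset of $[n]$, independent of $S$. Let $A$ be the index of $S$, and let $B=\ind{A\in U}$. This defines an element of $\calQ$, and
\[
\Pr[y\in U\,|\,X=(i,b)]=\sigma+(b-\sigma)\frac{n\ind{y=i}-1}{n-1}.
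\]
Hence every feasible attack with outputs in $[n]$ satisfies
\[
\Pr[Y\in U]=\sigma+\tfrac n{n-1}\,\E[(B-\sigma)\ind{Y=A}]\ge\sigma+\epsilon\sigma\bar\sigma .
\]
If $U$ and $Y$ were independent, this probability would be $\sigma$. By data processing, $I(U;Y)$ is at least the divergence between the Bernoulli laws with parameters $\sigma+\epsilon\sigma\bar\sigma$ and $\sigma$. Thus
\begin{equation}
C^{Steg}\ge\tfrac12\epsilon^2\sigma\bar\sigma-O(\epsilon^3).
\label{eq:pairs}
\end{equation}

\emph{Step 2: All pairs are needed.} Fix $L$, and suppose that $C_L^{Steg}=C^{Steg}$ along a sequence $\epsilon\to0$. Pass to a subsequence along which maximizers $P_\epsilon\in\calQ(L)$ converge to some $P$.

Call a matrix $\Delta$ on $\calS\times[n]$ \emph{admissible} if its rows sum to zero and $\sum_{x,y}p(x)(\Delta-\Delta_0)(x,y)\dsf(x,y)=0$. Then $\frac1n+\epsilon\Delta\in\calA$ for small $\epsilon$. For this attack, Taylor expansion gives
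\[
I(U;Y)=\tfrac12\epsilon^2\,\Gamma(P_\epsilon,\Delta)+O(\epsilon^3),\qquad
\Gamma(P,\Delta)=n\sum_y\operatorname{Var}_P\big(\E_P[\Delta(X,y)|U]\big),
\]
with an error term uniform in $P_\epsilon$. The function $\Gamma$ is continuous in $P$. Comparison with (\ref{eq:pairs}) shows that $I(U;S)=0$ under $P$, and that
\begin{equation}
\Gamma(P,\Delta)\ge\sigma\bar\sigma\qquad\text{for every admissible }\Delta.
\label{eq:Gamma}
\end{equation}
Under $P_\epsilon$, the indices of $S$ and $X$ differ with probability at most $\epsilon$. Under $P$, therefore, $A$ is uniform and independent of $U$.

Put $z_i=P(B=1|U,A=i)$ and $\bar z=\frac1n\sum_iz_i$. Then $\E z_i=\sigma$ and $\E[\Delta_0(X,y)|U]=(z_y-\bar z)/n$. Consequently
\[
\Gamma(P,\Delta_0)=\E\Big[\frac1n\sum_iz_i^2-\bar z^2\Big]\le\sigma-\sigma^2 .
\]
By (\ref{eq:Gamma}), equality holds. So $(z_1,\dots,z_n)$ is almost surely the indicator of a pair, and $\Delta_0$ minimizes $\Gamma(P,\cdot)$ among admissible matrices.

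For distinct $i,j,k$ and real $t$, the matrix $\Delta_0+t\,\ind{x=(i,1)}(\ind{y=j}-\ind{y=k})$ is admissible. The derivative of $\Gamma$ at $t=0$ is $\frac2n(\E z_iz_j-\E z_iz_k)$, and it must vanish. Since $\sum_{j\ne i}\E z_iz_j=\sigma$, we obtain $\E z_iz_j=\sigma/(n-1)>0$ for all $i\ne j$. Every pair thus occurs for some value of $U$, and $L\ge\binom n2$.

It follows that $C_L^{Steg}<C^{Steg}$ for all $L<\binom n2$ once $\epsilon$ is small enough.

\section{Proof of Proposition~\ref{prop:direct} and Direct Part of Theorem~\ref{thm:main}}
\label{app:direct}
As in \cite{WM,MW}, we use one binning array for each covertext type. The rate conditions are those of \cite{LWKW}. Choose $\rho$, $I_0$, and $R_0\in(0,R_K)$ with
\[
\rho>I(U;S),\qquad R+\rho<I_0<I_*(P),\qquad R+\rho+R_0>I(U;X).
\]
Then choose $\eta\in(0,1)$ so small that $R_0+\eta<R_K$ and the following hold, with distances measured in $\|\cdot\|_1$.
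\begin{enumerate}
\item[(a)] Every PMF within $3\eta$ of $P$ satisfies $\rho\ge I(U;S)+4\eta$ and $R+\rho+R_0\ge I(U;X)+4\eta$.
\item[(b)] If a PMF of $(U,X,Y)$ has its $(U,X)$-marginal within $3\eta$ of $P_{UX}$, and satisfies $\E\,\dsf(X,Y)\le D_2+\eta$ and $I(U;Y|X)\le\eta$, then $I(U;Y)\ge I_0$.
\end{enumerate}
Property (b) holds for small $\eta$ by compactness, because every limit of such PMFs as $\eta\downarrow0$ has the form $P_{UX}W$ with $W\in\calA$.

\subsection{Joint Types}
Call a type $t$ on $\calS$ \emph{regular} if $t\ge(1-\eta)p$. The type of $\bS$ is irregular with exponentially small probability.

Fix a regular $t$. Since $P_{SX}$ has equal marginals, it is a nonnegative combination of directed cycles on $\calS$, loops included. Multiply each coefficient by $(1-\eta)N$ and round down. The resulting integer matrix has matching row and column sums, which are at most $Nt$. Add diagonal entries to make them equal to $Nt$; this adds no distortion. Finally, divide each entry among the values of $U$ by rounding $P_{U|SX}$, taken to be arbitrary where it is undefined.

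We obtain a joint type $P^t$ with $P^t_S=P^t_X=t$ and distortion at most $D_1$. Since $P^t\ge(1-\eta)P-O(1/N)$, it is within $3\eta$ of $P$ for large $N$.

\subsection{Codebook and Decoder}
Let $K$ be uniform on a set $\calK$ of size $\lceil2^{NR_0}\rceil$, and let $\calV=\calM\times\calK$. For each regular $t$, each $v\in\calV$, and each $l\le\lceil2^{N\rho}\rceil$, draw $\bu(t,v,l)$ independently and uniformly from the type class of $P^t_U$. Define $Q^t$ by choosing $(v,l)$ uniformly, and then choosing $(\bs,\bx)$ uniformly among the pairs that have joint type $P^t$ with $\bu(t,v,l)$.

For $Q=Q^t$, the first quantity in (\ref{eq:flat}) is a binomial variable divided by its mean. The variable counts the codewords in bin $v$ that have joint type $P^t_{US}$ with $\bs$. The second quantity has the same form, with the count taken over the whole array for $t$ and the joint type $P^t_{UX}$. By (a), both means exceed $2^{3\eta N}$ for large $N$. With $\epsilon=2^{-\eta N}$, each condition in (\ref{eq:flat}) therefore fails with probability at most $2\exp(-2^{\eta N}/3)$. There are only exponentially many conditions, so all of them hold with probability tending to one.

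The decoder $\phi(\by,k)$ outputs $m$ if it is the only message for which $I(\bu(t,(m,k),l);\by)\ge I_0$ for some $t$ and $l$. Otherwise it outputs an arbitrary fixed message.

\subsection{Error Probability Analysis}
Call a joint type $\tau$ on $\calS\times\calY$ \emph{relevant} if its first marginal $t$ is regular and its distortion is at most $D_2+\eta$. For $v=(m,k)$ and $\bx$ of type $t$, let $e_\tau(v,\bx)$ be the probability that $\phi(\by,k)\ne m$, when $\by$ is uniform among the sequences that have joint type $\tau$ with $\bx$.

We bound the mean of $\E_{Q^t}e_\tau$ over codebooks. For the selected codeword $\bu$, type counting shows that $I(\bu;\by|\bx)>\eta$ has probability at most $2^{-\eta N}$ times a polynomial in $N$. Outside this event, $I(\bu;\by)\ge I_0$ by (b). Every other codeword is independent of $\by$. Hence some codeword of a wrong message passes the test with probability at most $2^{-N(I_0-R-\rho)}$ times a polynomial.

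By Markov's inequality, we can fix a codebook for which (\ref{eq:flat}) holds for all regular $t$, and the sum of $\E_{Q^t}e_\tau$ over all relevant $\tau$ is exponentially small.

\subsection{Encoder and Perfect Security}
On the class of each regular type $t$, let $f$ be the map given by Proposition~\ref{prop:repair} for $Q^t$ and $e=\max_\tau e_\tau$. Here $\tau$ ranges over the relevant types with first marginal $t$. On the other classes, let $f(\bs,v)=\bs$.

Every $\bx$ has exactly $|\calV|$ preimages $(\bs,v)$, and each has probability $p^N(\bx)/|\calV|$. The code is thus perfectly secure, and it meets the distortion constraint. Define
\[
\bar e(\bx,\by)=\Pr[\phi(\by,K)\ne M\,|\,\bX=\bx].
\]
By Proposition~\ref{prop:repair}, the average of $\bar e$ over each relevant joint type class is at most an exponentially small number $\delta_N$.

\subsection{Arbitrary Attacks}
To pass from averages to individual pairs $(\bx,\by)$, we use a small family of permutations, in the manner of Ahlswede's elimination technique \cite{Ahlswede}. Draw $n=\lceil2^{\eta N}\rceil$ independent uniform permutations $\pi_j$ of the coordinates. By Hoeffding's inequality, for each pair $(\bx,\by)$ of relevant type, the bound
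\begin{equation}
\frac1n\sum_{j=1}^n\bar e(\pi_j\bx,\pi_j\by)\le\delta_N+n^{-1/3}
\label{eq:perm}
\end{equation}
fails with probability at most $\exp(-2n^{1/3})$. There are at most $q^{2N}$ pairs, so we can fix permutations for which (\ref{eq:perm}) holds for all of them.

Append a uniform index $j\in[n]$ to the key, which then has at most $2^{NR_K}$ values for large $N$. Encode by $\pi_j^{-1}f(\pi_j\bs,v)$ and decode by $\phi(\pi_j\by,k)$. Given any $j$, the stegotext has law $p^N$. The new code is therefore perfectly secure, and its stegotext is independent of $j$. Hence its conditional error probability given $(\bX,\bY)=(\bx,\by)$ is the left side of (\ref{eq:perm}), whatever the attack. It follows that
\[
\Pr[\hat M\ne M]\le\delta_N+n^{-1/3}+\Pr[\bX\text{ has irregular type}]+\Pr[\dsf^N(\bX,\bY)>D_2+\eta].
\]
The last term is zero for attacks with memory. For memoryless attacks the pairs $(X_i,Y_i)$ are i.i.d., so it is exponentially small, uniformly in $W\in\calA$. This proves Proposition~\ref{prop:direct}.

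If $\bar C(R_K)>0$, apply the proposition to a maximizer in (\ref{eq:Cbar}), with rates $\bar C(R_K)-\gamma$ and $R_K+\gamma$. Letting $\gamma\downarrow0$ slowly with $N$ gives the direct part of Theorem~\ref{thm:main}. Rate zero is achieved by $\bX=\bS$.

\section{Proof of Proposition~\ref{prop:converse} and Converse Part of Theorem~\ref{thm:main}}
\label{app:converse}
Assume first that $R_K<\infty$ and that the attack class is the memoryless one.

\subsection{Choice of the Attack}
Let $\calR$ be the set of points $(r,r_K)\in\mathbb R^2$ such that
\[
r\le I_*(P)-I(U;S),\qquad r_K\ge I(U;X)-I_*(P)
\]
for some $P\in\calQ$. By Proposition~\ref{prop:upper}, $\calR$ is closed and $(R,R_K)\notin\calR$.

Mix two elements of $\calQ$, including the mixing label in $U$. The result is in $\calQ$, and the label is independent of each of $S$, $X$, and $Y$. So $I(U;S)$, $I(U;X)$, and, for every $W$, $I(U;Y)$ are affine under such mixing. In particular, $I_*$ is concave and $\calR$ is convex.

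Put $J_\theta(P,W)=I(U;Y)-\theta I(U;S)-\tb I(U;X)$. Separating $(R,R_K)$ from $\calR$ gives $\theta\in[0,1]$ with
\[
\theta R-\tb R_K>\sup_{P\in\calQ}\min_{W\in\calA}J_\theta(P,W).
\]
Both sides are continuous in $\theta$, so we may take $0<\theta<1$. Since $J_\theta$ is convex in $W$, the minimax theorem gives $W\in\calA$ with
\[
\Lambda:=\sup_{P\in\calQ}J_\theta(P,W)<\theta R-\tb R_K .
\]
By uniform continuity of entropy, $\Lambda$ is continuous in $W$. After mixing $W$ slightly with the identity channel, we may assume that its expected distortion is either zero or strictly less than $D_2$. Willie uses $W^N$. Define $\eta>0$ by
\begin{equation}
5\eta=\theta R-\tb R_K-\Lambda .
\label{eq:gap}
\end{equation}

\subsection{Application of Theorem~\ref{thm:tensor}}
Let $p_Y$ be the output law of $W$ on input $p$, and discard the output letters with $p_Y(y)=0$. For a PMF $\mu$ on $\calS\times\calS$, let $\mu_Y$ be the output law on input $\mu_X$, and put
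\[
F(\mu)=D(\mu_Y\|p_Y)-\theta D(\mu_S\|p)-\tb D(\mu_X\|p).
\]
Let $\Omega$ be the nonempty polytope of PMFs $\mu$ with both marginals $p$ and $\E_\mu\dsf\le D_1$. For $P\in\calQ$ we have $J_\theta(P,W)=\sum_uP(u)F(P_{SX|U=u})$. Hence the convex hull of the graph of $F$, which is compact, is disjoint from $\Omega\times[\Lambda+\eta,\infty)$.

A strictly separating hyperplane cannot be vertical, since both sets contain points over $\Omega$. It is therefore the graph of a map $\mu\mapsto\E_\mu c$, where
\[
F(\mu)\le\E_\mu c\quad\text{for all }\mu,\qquad \E_\mu c<\Lambda+\eta\quad\text{for }\mu\in\Omega .
\]
Call a sequence \emph{typical} if its type is within $\xi$ of $p$. By compactness, we can choose $\xi>0$ so that
\begin{equation}
c_N(\bs,\bx)\le N(\Lambda+\eta)\quad\text{whenever $\bs,\bx$ are typical and }\dsf^N(\bs,\bx)\le D_1 .
\label{eq:cost}
\end{equation}

The inequality $F(\mu)\le\E_\mu c$ is (\ref{eq:one}) for the cost $c(s,x)+\log\Wsf p_Y(x)-\theta\log p(s)-\tb\log p(x)$. Given a positive $g$ on $\calY^N$, apply Theorem~\ref{thm:tensor} to the product $g\,p_Y^N$. We obtain $a$ and $b$ with
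\begin{equation}
\Wsf^Ng(\bx)\le2^{c_N(\bs,\bx)}\left(\frac{a(\bs)}{p^N(\bs)}\right)^{\theta}\left(\frac{b(\bx)}{p^N(\bx)}\right)^{\tb},\qquad
\|a\|_1,\ \|b\|_1\le\sum_\by p_Y^N(\by)g(\by).
\label{eq:weighted}
\end{equation}

\subsection{Probability of Correct Decoding}
Choose $\delta>0$ so that Hamming balls of radius $\delta N$ in $\calY^N$ have at most $2^{\eta N}-1$ points for large $N$. For $v=(m,k)$, let $B_v=\{\by:\phi(\by,k)=m\}$. Let $g_v$ be $1/|\calM|$ plus the indicator of the $\delta N$-neighborhood of $B_v$. For fixed $k$ the sets $B_v$ are disjoint, so $\sum_mg_{m,k}\le2^{\eta N}$ pointwise. The functions $a_v,b_v$ given by (\ref{eq:weighted}) thus satisfy
\begin{equation}
\sum_m\|a_{m,k}\|_1\le2^{\eta N},\qquad\sum_m\|b_{m,k}\|_1\le2^{\eta N}\qquad\text{for every }k.
\label{eq:mass}
\end{equation}
Let $\epsilon_N=e^{-N\delta^2/2}$. If $W^N(B_v|\bx)\ge\epsilon_N$, the concentration inequality shows that the complement of the neighborhood has probability at most $\epsilon_N$ under $W^N(\cdot|\bx)$. In that case
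\begin{equation}
\Wsf^Ng_v(\bx)\ge|\calM|^{-\epsilon_N}.
\label{eq:blow}
\end{equation}

Let $\calT$ consist of the sequences $\bx$ that are atypical or satisfy $p_\bX(\bx)>2^{\eta N}p^N(\bx)$. Then $p^N(\calT)$ is exponentially small, uniformly over codes. With $V=(M,K)$, let $\calE$ be the event that $\bS$ is typical, $\bX\notin\calT$, $K\in\calK_0$, and $W^N(B_V|\bX)\ge\epsilon_N$. We have
\begin{equation}
\Pr[\hat M=M,\ \bX\notin\calT,\ K\in\calK_0]\le\Pr[\calE]+\Pr[\bS\text{ is atypical}]+\epsilon_N .
\label{eq:split}
\end{equation}
Since $\bS$ is independent of $V$, (\ref{eq:mass}) gives
\begin{equation}
\E\,\frac{a_V(\bS)}{p^N(\bS)}=\sum_vp_V(v)\|a_v\|_1\le\frac{2^{\eta N}}{|\calM|}.
\label{eq:a}
\end{equation}
Since $p_{V\bX}(v,\bx)\le p_\bX(\bx)\le2^{\eta N}p^N(\bx)$ for $\bx\notin\calT$, it also gives
\begin{equation}
\E\left[\mathbf 1_\calE\,\frac{b_V(\bX)}{p^N(\bX)}\right]\le2^{\eta N}\sum_{k\in\calK_0}\sum_m\|b_{m,k}\|_1\le2^{N(R_K+2\eta)}.
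\label{eq:b}
\end{equation}
On $\calE$, combine (\ref{eq:cost}), (\ref{eq:weighted}), and (\ref{eq:blow}). Take expectations, and apply H\"older's inequality with (\ref{eq:a}) and (\ref{eq:b}). For large $N$, (\ref{eq:gap}) then yields
\[
\Pr[\calE]\le|\calM|^{-(\theta-\epsilon_N)}\,2^{N(\Lambda+\tb R_K+3\eta)}\le2^{-N(2\eta-\epsilon_NR)}\le2^{-\eta N}.
\]
Together with (\ref{eq:split}), this proves the proposition in the case considered.

\subsection{Remaining Cases}
If $R_K=\infty$, run the proof with $R_K$ replaced by $\log(1/\min_{s\in\calS}p(s))$. This number is at least $H(S)$, so $\bar C$ is unchanged. The final bound in (\ref{eq:b}) now holds for every $\calK_0$, because $1/p^N(\bx)\le2^{NR_K}$ and $b_v(\bx)\le2^{\eta N}$.

For the class with memory, Willie simulates $W^N$, but forwards $\bx$ unchanged if the simulated distortion exceeds $D_2$. If $W$ has zero distortion, this never happens. Otherwise its expected distortion is less than $D_2$. For small $\xi$, the event then has exponentially small probability, uniformly over typical $\bx$. The right side of (\ref{eq:split}) increases by at most this amount. This completes the proof of Proposition~\ref{prop:converse}.

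\subsection{Converse Part of Theorem~\ref{thm:main}}
For a perfectly secure code, $\Pr[\bX\in\calT]=p^N(\calT)\to0$. This settles the case $R_K=\infty$.

Let $R_K<\infty$ and $R>\bar C(R_K)$. As $\calR$ is closed, there are $R'<R$ and $R_K'>R_K$ with $R'>\bar C(R_K')$. Take $\calK_0=\{k:p_K(k)\ge2^{-NR_K'}\}$. By Markov's inequality, $\Pr[K\notin\calK_0]\le H(K)/(NR_K')$. Proposition~\ref{prop:converse}, applied to $(R',R_K')$, shows that $\limsup\Pr[\hat M=M]\le R_K/R_K'<1$. So $R$ is not achievable.

\section{Proof of Proposition~\ref{prop:each}}
\label{app:each}
A rate $R$ is at most (\ref{eq:each}) if and only if $(R,R_K-R)\in\calR$. In that case, take the codes of Appendix~\ref{app:direct} with message rate tending to $R$ and key rate at most $R_K-R$ in the limit. Encrypt the message with a one-time pad, which adds $R$ to the key rate. The encoded index is then uniform for every $m$, so $p_{\bX|M=m}=p^N$.

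Conversely, let $R>0$ and $(R,R_K-R)\notin\calR$. Choose $0<R'<R$ and $R_K'>R_K$ with $(R',R_K'-R')\notin\calR$. Run the argument of Appendix~\ref{app:converse} for this point, but with a set $\calK_0$ of up to $2^{NR_K'}$ keys. The size of $\calK_0$ enters only in (\ref{eq:b}). Security for each message gives
\[
p_{V\bX}(v,\bx)\le p_{M\bX}(m,\bx)=p^N(\bx)/|\calM| .
\]
So the left side of (\ref{eq:b}) is at most $2^{\eta N}|\calK_0|/|\calM|\le2^{N(R_K'-R'+\eta)}$, which is the bound required. As before, $\limsup\Pr[\hat M=M]\le R_K/R_K'<1$.

\section{Proof of Proposition~\ref{prop:binary}}
\label{app:binary}
\subsection{Lower Bound}
With probability $1-\lambda$, let $U$ be an erasure symbol and let $X=S$ be uniform. Otherwise let $U$ be a uniform bit, $X=U\oplus Z_a$, and $S=U\oplus Z_b$. Here $Z_a\le Z_b$ are Bernoulli variables with means $a$ and $b$, independent of $U$. The distortion is $\lambda(b-a)$, and
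\[
I(U;S)=\lambda[1-h(b)],\qquad I(U;X)=\lambda[1-h(a)].
\]
The information $I(U;Y)$ is convex in $W$, and is unchanged when the input and output of $W$ are both complemented. A binary symmetric channel is therefore a worst attack, and $I_*(P)=\lambda[1-h(a*D_2)]$. Theorem~\ref{thm:main} gives the lower bound.

\subsection{Upper Bound}
Let $P$ be feasible in (\ref{eq:Cbar}). Bound $I_*(P)$ from above using the binary symmetric channel with crossover probability $D_2$. For each $u$, put
\[
a=\min_xP(x|u),\qquad b=\min\{a+\Pr[S\ne X|U=u],\tfrac12\}.
\]
Then $H(S|U=u)\le h(b)$. So the capacity is at most the maximum of $\E[h(b)-h(a*D_2)]$ over all distributions on the triangle $0\le a\le b\le\frac12$ with
\[
\E[b-a]\le D_1,\qquad\E[h(a*D_2)-h(a)]\le R_K .
\]
If $D_1=0$ then $a=b$, and if $R_K=0$ then $a=\frac12$. In both cases the maximum is zero, as claimed.

Otherwise the point $(\frac12,\frac12)$ is strictly feasible, so Lagrange multipliers $\gamma,\beta\ge0$ exist, with $\beta=0$ if $R_K=\infty$. Every optimal distribution is supported on the maximizers of
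\[
[h(b)-\gamma b]+G(a),\qquad G(a)=\gamma a+\beta h(a)-(1+\beta)h(a*D_2).
\]
On the diagonal $a=b$, this function is zero at $(\frac12,\frac12)$ and negative elsewhere. At a maximizer with $a<b$, the coordinate $b$ is the unique maximizer of $h(b)-\gamma b$ on $[0,\frac12]$, and $a\in[0,\frac12)$ is a local maximizer of $G$.

With $\varrho=1-2D_2$, the second derivative $G''(a)$ has the sign of
\[
(1+\beta)\varrho^2-\beta-\varrho^2(1-2a)^2 ,
\]
which is strictly increasing on $[0,\frac12]$. Thus $G$ is strictly concave on some interval $[0,a_0]$ and strictly convex on $[a_0,\frac12]$. It has at most one local maximizer in $[0,\frac12)$. An optimal distribution therefore has at most one atom besides $(\frac12,\frac12)$. Calling its mass $\lambda$ gives the stated formula.

\subsection{Least Key Rate}
The case $D_1=0$ is trivial, so let $D_1>0$. For $R_K=\infty$ we have $\beta=0$, and $G$ is strictly convex. Every triple $(\lambda,a,b)$ that attains the full capacity, which is positive, thus has $a=0$ and $\lambda=\min\{1,D_1/b\}$.

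The derivative of $(h(b)-h(D_2))/b$ is $(\log(1-b)+h(D_2))/b^2$. This ratio therefore increases strictly up to $b=d^*$ and decreases strictly afterwards. If $D_1\le d^*$, the unique optimum is $b=d^*$ and $\lambda=D_1/d^*$. If $D_1>d^*$, an optimum has $b\le D_1$, so $\lambda=1$. In both cases the key constraint reads $\lambda h(D_2)\le R_K$, which gives (\ref{eq:leastkey}).

\end{document}
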